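\documentclass[11pt,leqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Compl}{\mathbb C}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\N}{\mathcal N}
\newcommand{\Res}{\mathcal R}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\1}{\mathbf 1}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[A Criterion for Dispersive Bounds]{A criterion for dispersive bounds for three-dimensional Schr\"odinger operators with threshold and embedded eigenvalues}
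\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which complex potentials in the scaling-critical Kato class of $\R^3$ give rise to an $L^1\to L^\infty$ dispersive bound after a finite-rank spectral projection is removed. The operator may be scalar, or a system of the kind obtained by linearizing a nonlinear Schr\"odinger equation. The bound holds if and only if, for the operator and its transpose, the generalized eigenfunctions at the thresholds are $O(|x|^{-3})$ and no Jordan chain over the essential spectrum ends in a resonance. Embedded eigenvalues and Jordan blocks of any size are allowed. No finiteness assumption is needed, because we show that the eigenvalues in the essential spectrum always have finite total algebraic multiplicity.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

A free Schr\"odinger wave in $\R^3$ spreads over a region of diameter comparable to $|t|$ and loses height accordingly. The kernel of $e^{it\Delta}$ has constant modulus, which gives
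\[
\|e^{it\Delta}f\|_\infty\le(4\pi|t|)^{-3/2}\|f\|_1 .
\]
A potential can spoil this inequality in two ways. First, the perturbed Hamiltonian $H$ may have eigenfunctions and generalized eigenfunctions, which have to be projected away. Second, an eigenvalue or resonance within the essential spectrum may slow the dispersion of waves with nearby energies. Our purpose is to decide exactly when only the first effect is present, that is, when
\begin{equation} \label{eq:dispersive}
\big\|e^{-itH}(I-P)f\big\|_\infty\les|t|^{-3/2}\|f\|_1,\qquad t\ne0,\quad f\in L^1\cap L^2,
\end{equation}
for a finite-rank projection $P$ that commutes with the evolution. By a projection we mean a bounded idempotent operator on $L^2$.

Goldberg~\cite{Go10} proved~\eqref{eq:dispersive} for $H=-\Delta+V$ with complex $V\in L^p\cap L^q$, $p<\frac32<q$, and no resonances in $[0,\infty)$. He made two assumptions on the generalized eigenspace at zero: (A1) its elements are integrable, and (A2) its dimension is finite. With linearized nonlinear equations in mind, he also suggested that an eigenvalue with well-localized eigenfunctions should be harmless wherever it lies in the spectrum. We show that (A2) is automatic and that (A1) can be weakened to a condition which is also necessary. We also give a precise form of the suggestion and prove it.

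Functions will take values in $\Compl^{n_+}\oplus\Compl^{n_-}$, where $n_+\ge1$ and $n_-\ge0$, and we write $f=(f^+,f^-)$. Let
\[
H=H_0+V,\qquad H_0=\begin{pmatrix}-\Delta+\mu&0\\0&\Delta-\mu\end{pmatrix}.
\]
If $n_->0$ we assume that $\mu>0$, and the spectrum of $H_0$ is $\Sigma=(-\infty,-\mu]\cup[\mu,\infty)$. If $n_-=0$ the second block is absent, we take $\mu=0$, and $\Sigma=[0,\infty)$. The scalar operator $-\Delta+V$ is the case $n_+=1$, $n_-=0$. The potential is any complex matrix function in $\K_0$, the closure of the bounded compactly supported functions in the scale-invariant norm
\[
\|V\|_\K=\sup_{y\in\R^3}\int_{\R^3}\frac{|V(x)|}{|x-y|}\,dx .
\]
This class contains $L^{3/2,1}$, and hence $L^p\cap L^q$. We use the bilinear pairing $\la f,g\ra=\int f\cdot g$, for which the transpose of $H$ is $H^T=H_0+V^T$.

For $z\notin\Sigma$ the resolvent $R_0(z)=(H_0-z)^{-1}$ is convolution with
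\begin{equation} \label{eq:kernel}
\frac1{4\pi|x|}\begin{pmatrix}e^{-\sqrt{\mu-z}\,|x|}&0\\0&-e^{-\sqrt{\mu+z}\,|x|}\end{pmatrix},
\end{equation}
the square roots having positive real part. The limits of this kernel as $z\to E\pm i0$ define $R_0^\pm(E)$ for $E\in\Sigma$. Let
\[
X(E)=\bigcup_{j\ge1}\ker(H-E)^j\subset L^2
\]
be the generalized eigenspace of $H$ at $E$, and let $X^T(E)$ be that of $H^T$. Unless $E$ is one of the thresholds $\pm\mu$, the elements of $X(E)$ decay faster than every power of $|x|$ (Lemma~\ref{lem:rapid}). Our two conditions are the following.
\begin{itemize}
\item[(B1)] Every element of $X(\pm\mu)$ is $O(|x|^{-3})$ at infinity.
\item[(B2)] For every $E\in\Sigma$, every $\phi\in X(E)$ and either choice of sign, all bounded solutions of
\begin{equation} \label{eq:chain}
\psi+R_0^\pm(E)V\psi=R_0^\pm(E)\phi
\end{equation}
belong to $L^2$.
\end{itemize}
Condition (B2) is only considered together with (B1), so that the integral on the right converges. A bounded solution with $\phi=0$ that is not in $L^2$ is a \emph{resonance} in the usual sense. The case $\phi\neq0$ rules out a resonance at the top of a Jordan chain.

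\begin{theorem} \label{thm:main}
Let $V\in\K_0$. The following statements are equivalent.
\begin{itemize}
\item[(i)] The bound~\eqref{eq:dispersive} holds for some finite-rank projection $P$ that commutes with $e^{-itH}$ for all $t$.
\item[(ii)] Both $H$ and $H^T$ satisfy {\rm(B1)} and {\rm(B2)}.
\end{itemize}
When they hold, $H$ has finitely many eigenvalues, and $P$ is necessarily $P_{pp}(H)=\sum_EP_E$, where $P_E$ is the projection with range $X(E)$ whose transpose has range $X^T(E)$.
\end{theorem}

In the scalar case $H^T=H$, and the hypotheses of~\cite{Go10} imply (ii); see Remark~\ref{rem:compare}. Condition (B1) is strictly weaker than (A1). For example, let $V=-c^2\1_{|x|<1}$, where $c$ is the first positive zero of the spherical Bessel function $j_1$. Then (ii) holds, while each zero energy eigenfunction equals $|x|^{-3}$ times a spherical harmonic of degree two outside the unit ball. In this situation $P_{pp}(H)$ is not bounded on $L^1$.

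The reason that no analogue of (A2) appears in (ii) is the following statement, which requires no spectral assumption.

\begin{theorem} \label{thm:finite}
For every $V\in\K_0$, only finitely many eigenvalues of $H$ lie in $\Sigma$, and $X(E)$ has finite dimension for each $E\in\Sigma$, the thresholds included.
\end{theorem}

For the operators that arise from nonlinear equations, the criterion at an embedded eigenvalue involves only the Krein form. Let $\sigma_3=\operatorname{diag}(1,-1)$.

\begin{corollary} \label{cor:NLS}
Let $n_+=n_-=1$ and $V=\left(\begin{smallmatrix}U_1&U_2\\-U_2&-U_1\end{smallmatrix}\right)$ with real $U_1,U_2\in\K_0$. Then {\rm(i)} holds if and only if $H$ satisfies {\rm(B1)}, has no resonance at $\pm\mu$, and the form $\la\sigma_3\,\cdot\,,\,\cdot\,\ra$ is nondegenerate on $X(E)$ for every $E\in\Sigma$.
\end{corollary}

Dispersive bounds for real scalar potentials go back to~\cite{JoSoSo91}. When $[0,\infty)$ is free of eigenvalues and resonances, they were extended to $L^p\cap L^q$ in~\cite{Go06}, and to $\K_0$ by Beceanu and Goldberg~\cite{BeGo12}, who note that their proof allows complex potentials. That a zero eigenvalue usually leaves behind a term of order $|t|^{-1/2}$ was found by Jensen and Kato~\cite{JeKa79}. Expansions in the $L^1\to L^\infty$ norm are given in~\cite{ErSc04}, \cite{Ya05} and~\cite{Be16}. They make the slowly decaying terms explicit for real potentials with additional decay; in~\cite{Be16} the assumption in the presence of an eigenvalue is $\la x\ra^4V\in L^{3/2,1}$. For rapidly decaying real potentials, Cheng, Miao and Yao~\cite{ChMiYa26} recently characterized $L^\infty$ boundedness of the low-energy wave operators. Their condition is more restrictive than (B1), since it excludes the example above.

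Less is known without self-adjointness. Expansions in weighted $L^2$ for complex potentials are obtained in~\cite{Aa19}. Faupin and Frantz~\cite{FaFr22} construct spectral decompositions that allow embedded eigenvalues, assuming both finite multiplicity and the nondegeneracy of a bilinear form like the one in Section~\ref{sec:duality}. For the matrix operators of Corollary~\ref{cor:NLS}, dispersive bounds were proved in~\cite{Cu01}, \cite{Sc09} and~\cite{ErSc06}, in each case assuming that there are no embedded eigenvalues. Erdo\u{g}an and Schlag~\cite{ErSc06} allow threshold singularities when $V=O(|x|^{-10-\eps})$, and they list the treatment of embedded eigenvalues as an open problem.

Several ingredients of the proof are borrowed. The Neumann series in Section~\ref{sec:inverse} follow~\cite{Go06} and~\cite{BeGo12}. We displace an eigenvalue by adding its projection to the potential, a device used for isolated eigenvalues in~\cite{Be11}. The weighted inequality in Section~\ref{sec:finite} is a Helmholtz version of Sawyer's~\cite{Sa84}, and its kernel is of the type introduced by Yarmukhamedov~\cite{Ya04}. The same section uses Faddeev's Green function~\cite{Fa65}, with an analytic parameter as in~\cite{EsRa95}. For earlier uses of that function with Kato class potentials see~\cite{Bo25}, and for exponential decay of eigenfunctions of matrix operators see~\cite{HuLe07}.

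The paper is arranged as follows. Section~\ref{sec:reduction} reduces sufficiency to a bound on the resolvent, and Section~\ref{sec:free} collects what we need about its free counterpart. Section~\ref{sec:decay} describes the decay of generalized eigenfunctions. Its main point is that under (B1) they are sums of even-order Riesz transforms of integrable functions, which can take the place of integrable functions in the later estimates. Theorem~\ref{thm:finite} is proved in Section~\ref{sec:finite}, and the projections $P_E$ are constructed in Section~\ref{sec:duality}. The last two sections prove sufficiency and necessity.

\section{Reduction to a Resolvent Bound} \label{sec:reduction}

When $n_->0$, replacing $H$ by $-H$ and exchanging the blocks reflects $\Sigma$. We will therefore give arguments only for the half-line $[\mu,\infty)$. Statements about the lower block are to be ignored when $n_-=0$.

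If $K$ is an integral operator with $|K(x,y)|\le|x-y|^{-1}$, then Fubini's theorem and the Cauchy--Schwarz inequality give
\begin{equation} \label{eq:Schur}
\|UK\|_{1\to1},\ \|KU\|_{\infty\to\infty}\le\|U\|_\K,\qquad
\big\||U|^{\frac12}K|U'|^{\frac12}\big\|_{2\to2}\le\|U\|_\K^{\frac12}\|U'\|_\K^{\frac12}.
\end{equation}
We often split $V=V_1+V_2$, where $V_1$ is the restriction of $V$ to the set on which $|x|\le M$ and $|V|\le M$. Since $V\in\K_0$, the norm $\|V_2\|_\K$ tends to zero as $M\to\infty$. In particular
\[
\beta(R):=\|V\1_{|x|\ge R/2}\|_\K\to0\quad\text{as }R\to\infty .
\]
Factor $V=BA$ with $A=|V|^{1/2}$ and $|B|=A$. The operator $AKB$ is compact on $L^2$, being a norm limit of Hilbert--Schmidt operators. We also use Agmon's estimate~\cite{Ag75}: for each ball $\Omega$,
\begin{equation} \label{eq:Agmon}
\|\1_\Omega R_0(z)\1_\Omega\|_{2\to2}\le C_\Omega|z|^{-1/2}\quad\text{for large }|z|,
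\end{equation}
including the boundary values on $\Sigma$. It implies that $\|AR_0(z)B\|_{2\to2}\to0$ as $|z|\to\infty$.

By~\eqref{eq:Schur}, $A$ maps $W^{1,2}$ to $L^2$. We define $H$ on the domain $D(H)=\{u\in W^{1,2}:H_0u+Vu\in L^2\}$. If $u\in L^2$ and $Au\in L^2$, then $Vu\in W^{-1,2}$; such a function lies in $D(H)$ as soon as the distribution $H_0u+Vu$ is in $L^2$. As in~\cite{Ka66}, the resolvent of $H$ is
\[
R_V(z)=R_0(z)-R_0(z)B\big(I+AR_0(z)B\big)^{-1}AR_0(z).
\]
By the analytic Fredholm theorem it is meromorphic on $\Compl\setminus\Sigma$, and its poles are eigenvalues of finite algebraic multiplicity. Uniform boundedness of $AR_0(z)A$ implies the smoothing estimate $\int_\R\|AR_0(s+i\omega)f\|_2^2\,ds\les\|f\|_2^2$ for all $\omega\ne0$, see~\cite{Ka66}. So for some $\omega_0$, the function $\la(R_V-R_0)f,g\ra$ lies in the Hardy class of exponent one on each half-plane $\pm\im z>\omega_0$, with norm $\les\|f\|_2\|g\|_2$. It follows that $R_V$ is the Laplace transform of an exponentially bounded family of operators. By the Hille--Yosida theorem this family is a strongly continuous group $e^{-itH}$. Differentiation in $z$ gives
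\begin{equation} \label{eq:Laplace}
R_V(z)^2=-\int_0^{\pm\infty}se^{isz}e^{-isH}\,ds,\qquad\pm\im z>\omega_0 .
\end{equation}

The implication from (ii) to (i) rests on the following statement.

\begin{theorem} \label{thm:goal}
Assume {\rm(ii)}. Then $H$ has finitely many eigenvalues, and the projections $P_E$ exist, have finite rank, and commute with $e^{-itH}$. Let $Q=I-P_{pp}(H)$ and $f,g\in L^1\cap L^2$. The function $S(z)=\la R_V(z)^2Qf,g\ra$ is analytic off $\Sigma$, has continuous boundary values $S^\pm$ on $\Sigma\setminus\{\pm\mu\}$, and is $O(1+|z-\mu|^{-1/2}+|z+\mu|^{-1/2})$. Moreover
\begin{equation} \label{eq:goal}
\sup_{0<\delta\le1}\Big|\int_\Sigma e^{-itE-\delta E^2}\big(S^+(E)-S^-(E)\big)\,dE\Big|\les|t|^{-1/2}\|f\|_1\|g\|_1 .
\end{equation}
\end{theorem}

To deduce~\eqref{eq:dispersive}, move the two contours in~\eqref{eq:goal} to the lines $\im z=\pm\omega$ with $\omega>\omega_0$, and substitute~\eqref{eq:Laplace}. The integral becomes
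\[
-2\pi\int_\R\frac{e^{-(s-t)^2/4\delta}}{\sqrt{4\pi\delta}}\;s\,\la e^{-isH}Qf,g\ra\,ds ,
\]
which converges to $-2\pi t\la e^{-itH}Qf,g\ra$ as $\delta\to0$.

\section{Boundary Values of the Free Resolvent} \label{sec:free}

In the first two propositions $z$ is any complex number, and $R_0(z)$ stands for either boundary value when $z\in\Sigma$. We write $\D$ for the space of functions bounded by a multiple of $\la x\ra^{-3}$. Note that $\D\subset\K_0\cap L^2$, and that $\int|V|\la x\ra^{-1}dx<\infty$.

\begin{proposition} \label{prop:compact}
The operator $VR_0(z)$ is compact on $L^1$, and $\|(VR_0(z))^2\|_{1\to1}\to0$ as $|z|\to\infty$.
\end{proposition}

\begin{proof}
By~\eqref{eq:Schur} we may replace $V$ by $V_1$. The kernel of $V_1R_0(z)$ is then a continuous function of $y$ with values in $L^1_x$, vanishing at infinity, which gives compactness. Also $V_1R_0(z)$ maps $L^1$ to $L^2$ uniformly in $z$, so the second claim follows from~\eqref{eq:Agmon}.
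\end{proof}

\begin{proposition} \label{prop:bootstrap}
Let $p,q\in\{1,2,\infty\}$ and suppose that $\psi\in L^p(|V|dx)$ solves $\psi+R_0(z)V\psi=\psi_0$, with $\psi_0\in L^2_{\rm loc}$. If $\psi_0\in L^q(|V|dx)$, then $\psi\in L^q(|V|dx)$. If $\psi_0$ is bounded, so is $\psi$.
\end{proposition}

\begin{proof}
Choose $\|V_2\|_\K\le\frac12$. By~\eqref{eq:Schur}, $(R_0V_2)^j$ has norm $O(2^{-j})$ on each of the three spaces. Hence $\psi=\sum_j(-R_0V_2)^j(\psi_0-R_0V_1\psi)$ in $L^p(|V|dx)$. The function $V_1\psi$ is in $L^2$; for $p=1$ this is because $R_0$ maps $L^1$ to $L^2_{\rm loc}$. Thus $R_0V_1\psi=O(\la x\ra^{-1})$, which lies in all three spaces, and the series converges in $L^q(|V|dx)$. The last claim follows from the case $q=\infty$ and the equation.
\end{proof}

\begin{proposition} \label{prop:integral}
Elements of $D(H)$ are continuous and tend to zero at infinity. Let $E\in\Sigma$, $\phi\in\D$ and $\psi\in L^2\cap L^\infty$, and fix either sign. Then~\eqref{eq:chain} holds if and only if $\psi\in D(H)$ and $(H-E)\psi=\phi$.
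\end{proposition}

\begin{proof}
If $\psi\in D(H)$ then $\psi+R_0(i)V\psi=R_0(i)(H-i)\psi\in W^{2,2}$. So $\psi$ is bounded by Proposition~\ref{prop:bootstrap}. The function $R_0(i)V\psi$ is continuous and vanishes at infinity because $V\psi\in\K_0$.

If $(H-E)\psi=\phi$, then $R_0(z)(\phi-V\psi)=\psi+(z-E)R_0(z)\psi$. Let $z=E\pm i\eps$ and $\eps\downarrow0$. The last term tends to zero in $L^2$ since $H_0$ has no eigenvalues, and the left side converges pointwise. This proves~\eqref{eq:chain}. Conversely, \eqref{eq:chain} implies $(H-E)\psi=\phi$ in distributions. Since $R_0^\pm(E)\phi=O(\la x\ra^{-1/2})$, Proposition~\ref{prop:bootstrap} gives $A\psi\in L^2$, so $\psi\in D(H)$.
\end{proof}

Put $\Res(\lambda)=R_0(\mu+\lambda^2)$ for $\lambda$ in the upper half-plane near $\R$, and extend the kernel continuously to real $\lambda$. There it gives $R_0^+$ or $R_0^-$ according to the sign of $\lambda$. For a multi-index $\alpha$ of even length let $m_\alpha(\xi)=\xi^\alpha/|\xi|^{|\alpha|}$. Let $K_\alpha(\lambda,x)$ be the convolution kernel of $m_\alpha(D)(-\Delta-\lambda^2)^{-1}$, and let $K_-(\lambda,x)$ be that of $-(-\Delta+2\mu+\lambda^2)^{-1}$. The two blocks of $\Res(\lambda)$ have kernels $K_0$ and $K_-$.

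\begin{proposition} \label{prop:kernels}
Let $K$ be any one of the kernels $K_\alpha$, $K_-$.
\begin{enumerate}
\item $|K|\les|x|^{-1}$ and $|\partial_\lambda K|\les1$ when $\im\lambda\ge0$ is small.
\item For real $\lambda$, $K(\lambda,x)=\int e^{i\lambda\rho}\,d\nu_x(\rho)$, where $\int d|\nu_x|\les|x|^{-1}$ and $\int|\rho|\,d|\nu_x|\les1+|x|^{-1}$.
\item If $b$ is integrable and $\|b\|_{BV}$ denotes its supremum plus its total variation, then uniformly in $x$ and $\rho$,
\[
\Big|\int_\R e^{-it\lambda^2+i\rho\lambda}\,b(\lambda)\,\partial_\lambda K(\lambda,x)\,d\lambda\Big|\les|t|^{-1/2}\|b\|_{BV}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Write $r=|x|$. For $K_0$ the measure $\nu_x$ is a point mass of size $(4\pi r)^{-1}$ at $\rho=r$. For $|\alpha|=2l>0$ set
\[
\Phi(x)=\int_0^r\frac{(r-\rho)^{2l-1}}{4\pi(2l-1)!\,r}\,e^{i\lambda\rho}\,d\rho .
\]
Then $\Delta^l\Phi=K_0$. Differentiation gives
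\[
\partial^\alpha\Phi(x)=\frac{x^\alpha}{r^{2l}}\frac{e^{i\lambda r}}{4\pi r}+\int_0^r\partial_x^\alpha\Big[\frac{(r-\rho)^{2l-1}}{4\pi(2l-1)!\,r}\Big]e^{i\lambda\rho}\,d\rho,
\]
and the last integrand is $O(r^{-2})$ by homogeneity. No term supported at $x=0$ appears, since the derivatives of lower order are locally bounded. For $\im\lambda>0$ the Fourier transforms of $\partial^\alpha\Phi$ and $K_\alpha$ agree away from the origin. The difference of these two functions is therefore a polynomial in $L^2+L^4$, so it is zero. Thus for each $K_\alpha$ the measure $\nu_x$ is carried by $[0,r]$ and has mass $O(1/r)$. This proves (1) and (2). Part (3) follows by integrating, against $\rho\,d\nu_x$, van der Corput's bound
\begin{equation} \label{eq:vdC}
\Big|\int_\R e^{-it\lambda^2+i\rho\lambda}b(\lambda)\,d\lambda\Big|\les|t|^{-1/2}\|b\|_{BV}.
\end{equation}

For $K_-$, part (1) is immediate. The function $-K_-$ is a positive superposition of Gaussians in $\lambda$, so $\nu_x$ has constant sign. Its mass is $|K_-(0,x)|\les1/r$ and its second moment is $|\partial_\lambda^2K_-(0,x)|\les1$, which gives (2). Finally $\partial_\lambda K_-$ is a multiple of $\lambda(2\mu+\lambda^2)^{-1/2}e^{-r\sqrt{2\mu+\lambda^2}}$. Its $BV$ norm is bounded uniformly in $r$, so~\eqref{eq:vdC} gives (3).
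\end{proof}

\section{Decay of Generalized Eigenfunctions} \label{sec:decay}

We call a function rapidly decreasing if it is $O(\la x\ra^{-N})$ for every $N$. The first lemma adapts Agmon's bootstrap argument~\cite{Ag75} to $\K_0$.

\begin{lemma} \label{lem:rapid}
If $E\in\Compl\setminus\{\pm\mu\}$, every element of $X(E)$ is rapidly decreasing.
\end{lemma}

\begin{proof}
By induction it is enough to consider $\psi\in D(H)$ for which $\phi=(H-E)\psi$ is rapidly decreasing. Let $F=\phi-V\psi$. We claim that for $|x|\ge1$ and every $N$,
\begin{equation} \label{eq:outer}
|\psi(x)|\les\int_{|y|>|x|/2}\frac{|F(y)|}{|x-y|}\,dy+C_N|x|^{-N}.
\end{equation}
Given this, $M(R)=\sup_{|x|\ge R}|\psi(x)|$ satisfies $M(R)\le C\beta(R)M(R/2)+C_N'R^{-N}$. Since $\beta(R)\to0$, iteration gives $M(R)=O(R^{-N})$.

The claim is clear in a block where the kernel~\eqref{eq:kernel} decays exponentially. It remains to treat $\psi^+$ when $E=\mu+k^2$ with $k>0$. Propositions~\ref{prop:integral} and~\ref{prop:bootstrap} show that $\psi=R_0^+(E)F=R_0^-(E)F$ and $F\in L^1$. The upper kernels of $R_0^\pm(E)$ differ by $\frac{ik}{8\pi^2}\int_{S^2}e^{ik\omega\cdot v}d\omega$, so the Fourier transform of $F^+$ vanishes on the sphere of radius $k$. Let $\Theta$ be smooth, with $\Theta(s)=1$ for $s\ge\frac12$ and $\Theta(s)=0$ for $s\le-\frac12$. Then $\psi^+(x)=\int L_x(x-y)F^+(y)\,dy$, where
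\[
L_x(v)=\frac{e^{ik|v|}}{4\pi|v|}-\frac{ik}{8\pi^2}\int_{S^2}e^{ik\omega\cdot v}\,\Theta\Big(\frac{\omega\cdot x}{|x|}\Big)\,d\omega
=\frac{e^{ik|v|}}{4\pi|v|}-\frac{ik}{4\pi}\int_{-1}^1e^{ik|v|s}a(s)\,ds .
\]
Here $a(s)$ is the mean of $\Theta(\omega\cdot x/|x|)$ over the circle $\omega\cdot v=s|v|$. It is smooth on $[-1,1]$, uniformly in $x$ and $v$. One integration by parts gives $|L_x(v)|\les|v|^{-1}$. If $|y|\le|x|/2$, the angle between $v=x-y$ and $x$ is at most $\pi/6$, so $a=1$ near $s=1$ and $a=0$ near $s=-1$. The boundary term then cancels $e^{ik|v|}/4\pi|v|$, and further integrations give $L_x(v)=O(|v|^{-N})$. This proves~\eqref{eq:outer}.
\end{proof}

At a threshold, each step down a Jordan chain gains two powers of decay. Fix a radial $\zeta\ge0$ in $C_c^\infty(|x|<1)$ with integral one, and let $\zeta_\rho=\rho^{-3}\zeta(\cdot/\rho)$.

\begin{lemma} \label{lem:chain}
Let $\psi_0=0$ and let $\psi_1,\dots,\psi_J$ be bounded continuous functions. Suppose that, in distributions, $(H-\mu)\psi_j=\psi_{j-1}$ for $j<J$ and $(H-\mu)\psi_J=\psi_{J-1}+f$, with $f\in C_c^\infty$. Suppose also that for some $a\ge0$,
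\begin{equation} \label{eq:averages}
|\zeta_\rho*\psi_J^+(x)|\les\rho^{-a}\qquad\text{whenever }1\le\rho\le|x|/2 .
\end{equation}
Then $|\psi_j(x)|\les\la x\ra^{-a-2(J-j)}$ for $1\le j\le J$.
\end{lemma}

Hypothesis~\eqref{eq:averages} always holds with $a=0$. It holds with $a=3$ if $\psi_J$ is in $\D$ or in $L^1$.

\begin{proof}
Let $w(x)=\min(\la x\ra,L)$, $a_j=a+2(J-j)$ and $M_j=\sup w^{a_j}|\psi_j|<\infty$. Set $M_0=M_{J+1}=0$. We prove by induction on $j$ that
\begin{equation} \label{eq:step}
M_j\le C(1+M_{j+1})
\end{equation}
uniformly for large $L$. This bounds every $M_j$, and the lemma follows as $L\to\infty$.

Take $0<\theta\le\frac14$ and $L\ge R\ge1/\theta$, with $f$ supported in $|y|<R/2$. For $|x|\ge R$ put $\rho=\theta w(x)$. On the ball $B(x,\rho)$ we have $w(y)\ge w(x)/2$ and $|y|\ge R/2$. The function $\Gamma_\rho=(4\pi|x|)^{-1}-\zeta_\rho*(4\pi|x|)^{-1}$ is supported in $|x|\le\rho$ and lies between $0$ and $(4\pi|x|)^{-1}$. It gives the mean value formula
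\[
\psi_j^+(x)=\zeta_\rho*\psi_j^+(x)+\Gamma_\rho*(\psi_{j-1}-V\psi_j)^+(x).
\]
After multiplication by $w(x)^{a_j}$, the second term is $\les\theta^2M_{j-1}+\beta(R)M_j$. The first term is $\les\theta^{-a}$ if $j=J$. If $j<J$, substitute $\psi_j^+=-\Delta\psi_{j+1}^++(V\psi_{j+1})^+$, move the Laplacian onto $\zeta_\rho$, and use $\int_{B(x,\rho)}|V|\le\rho\|V\|_\K$. This bounds the first term by $C\theta^{-2}M_{j+1}$.

In the lower block,
\[
|\psi_j^-(x)|\le\int\frac{e^{-\sqrt{2\mu}|x-y|}}{|x-y|}\big(|\psi_{j-1}|+|V\psi_j|+|f|\big)(y)\,dy .
\]
Multiply by $w(x)^{a_j}$. The region $|y|<R/2$ contributes $O(1)$. In the rest we use $w(x)\le(1+|x-y|)w(y)$ and $w(y)\ge R/2$ to get $C(R^{-2}M_{j-1}+\beta(R)M_j)$. Since $w^{a_j}|\psi_j|\le C_R$ for $|x|\le R$, we arrive at
\[
M_j\le C\theta^2M_{j-1}+C\beta(R)M_j+C_{\theta,R}(1+M_{j+1}),
\]
where $C$ does not depend on $\theta$, $R$ or $L$. The inductive hypothesis gives $M_{j-1}\les1+M_j$. Choosing $\theta$ small and then $R$ large proves~\eqref{eq:step}.
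\end{proof}

\begin{lemma} \label{lem:Riesz}
If $\phi\in X(\mu)\cap\D$, then $\phi^-\in L^1$ and $\phi^+$ is a finite sum $\sum m_\alpha(D)f_\alpha$, with $|\alpha|$ even and $f_\alpha\in L^1$.
\end{lemma}

\begin{proof}
Let $\psi_j=(H-\mu)^{J-j}\phi$, where $(H-\mu)^J\phi=0$, and let $l_j=J-j+1$. By Lemma~\ref{lem:chain}, $\psi_j=O(\la x\ra^{-1-2l_j})$, so $\la x\ra^{2l_j}V\psi_j\in L^1$. The equation $(-\Delta+2\mu)\psi_j^-=(V\psi_j-\psi_{j-1})^-$ shows inductively that $\psi_j^-\in L^1$. In the upper block, with $g_j=(V\psi_j)^+$,
\[
\widehat{\phi^+}(\xi)=-\sum_{j=1}^J|\xi|^{-2l_j}\,\hat g_j(\xi).
\]
Expand $\hat g_j$ about the origin by Taylor's formula. The remainder is a linear combination of the terms
\[
\xi^\alpha\int_0^1(1-s)^{2l_j-1}(\partial^\alpha\hat g_j)(s\xi)\,ds,\qquad|\alpha|=2l_j .
\]
Each integral is the Fourier transform of an $L^1$ function. Therefore $\widehat{\phi^+}=\sum m_\alpha\hat f_\alpha+\sum_{d=1}^{2J}h_d$, where $h_d$ is smooth away from the origin and homogeneous of degree $-d$. Since $\phi\in L^{4/3}$, its Fourier transform is in $L^4$. This forces every $h_d$ to vanish, beginning with the most singular one.
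\end{proof}

In particular, if $F$ is the sum of an integrable function and an element of $X(\mu)\cap\D$, then $\Res(\lambda)F$ is a finite sum of convolutions of $K_\alpha$ and $K_-$ with fixed integrable functions. This holds for $\im\lambda>0$ by the Fourier transform, and for real $\lambda$ by dominated convergence. So there is a function $F_*\in L^1$, independent of $\lambda$ near $\R$, such that
\begin{equation} \label{eq:majorant}
|\Res(\lambda)F(x)|\le\int\frac{F_*(y)}{|x-y|}\,dy .
\end{equation}

\section{Finiteness of the Point Spectrum in $\Sigma$} \label{sec:finite}

The proof of Theorem~\ref{thm:finite} has two parts. We first improve rapid decay to exponential decay. We then show that, on exponentially decaying functions, $H_0-z$ has a left inverse which is analytic in $z$ across $\Sigma$.

\begin{lemma} \label{lem:Carleman}
Let $k\ge0$, let $u$ be continuous and rapidly decreasing, and suppose that $F=(-\Delta-k^2)u$ satisfies $\la x\ra^MF\in\K_0$ for every $M$. Then for all $R\ge0$, all integers $N\ge1$ and all $x\ne0$,
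\[
(R+|x|)^N|u(x)|\le C\int\frac{(R+|y|)^N|F(y)|}{|x-y|}\,dy,
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Moving the origin to $-Rx/|x|$ increases $|x|$ by $R$ and $|y|$ by at most $R$, so we may take $R=0$. Choose coordinates with $x=(0,0,a)$, $a>0$. Write $y=(y',y_3)$, $r=|y'|$ and $b=a-y_3$. For a function $p$ of one complex variable let
\[
\mathcal Lp(y)=\frac1{2\pi}\int_0^{2\pi}p(y_3+iy'\cdot e_\theta)\,e^{iky'\cdot e_\theta^\perp}d\theta
=\frac1\pi\int_{-r}^rp(y_3+i\eta)\frac{\cos ks}{s}\,d\eta,
\]
where $e_\theta=(\cos\theta,\sin\theta)$ and $s=\sqrt{r^2-\eta^2}$. If $p$ is a polynomial, the first integrand solves the Helmholtz equation, and hence so does $\mathcal Lp$. For $b\neq0$ define
\[
G(y)=\frac1{4\pi}\mathcal Lp_N(y)+\1_{b<0}\frac{\cos k|x-y|}{2\pi|x-y|},\qquad p_N(v)=\frac{(v/a)^N}{a-v}.
\]
The function $\mathcal Lp_0$ is odd in $b$, and for $b>0$ it equals $\int_0^\infty e^{-mb}J_0(r\sqrt{m^2+k^2})\,dm$. The real part of Sommerfeld's identity states that
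\[
\frac{\cos k|x-y|}{|x-y|}=\int_0^\infty e^{-m|b|}J_0\big(r\sqrt{m^2+k^2}\big)\,dm-\int_0^k\sin(m|b|)J_0\big(r\sqrt{k^2-m^2}\big)\,dm .
\]
Consequently, for both signs of $b$,
\[
4\pi G=\frac{\cos k|x-y|}{|x-y|}+\int_0^k\sin(mb)J_0\big(r\sqrt{k^2-m^2}\big)\,dm+\mathcal L(p_N-p_0).
\]
Since $p_N-p_0$ is a polynomial, the last two terms are smooth solutions of the Helmholtz equation whose derivatives grow at most polynomially. Green's formula gives $u(x)=\int GF$. It remains to show that
\begin{equation} \label{eq:Gbound}
|G(y)|\le C(|y|/a)^N|x-y|^{-1}.
\end{equation}

The second term of $G$ satisfies this, because $|y|>a$ when $b<0$. In $\mathcal Lp_N$ we have $|y_3+i\eta|\le|y|$. That is enough when $|b|\ge r$, and it also disposes of the part $|\eta|\ge r/2$ when $|b|<r$. On the remaining interval we combine $\eta$ with $-\eta$. Since $b/(b^2+\eta^2)$ is integrable uniformly in $b$, what is left to prove is
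\begin{equation} \label{eq:osc}
\Big|\int_0^{r/2}\frac{\eta\,\im(y_3+i\eta)^N}{b^2+\eta^2}\,\frac{\cos ks}s\,d\eta\Big|\les\frac{|y|^N}r .
\end{equation}
If $r\ge|y_3|$, then $|y_3+i\eta|\le\frac45|y|$ on this interval. So $|\im(y_3+i\eta)^N|\le N\eta(\frac45|y|)^{N-1}$, and~\eqref{eq:osc} follows.

If $r<|y_3|$, write $\im(y_3+i\eta)^N=\pm|y_3+i\eta|^N\sin\vartheta$, with $\vartheta=N\arctan(\eta/|y_3|)$. The factor $\eta^2|y_3+i\eta|^N/((b^2+\eta^2)s)$ is increasing and $O(|y|^N/r)$. By the second mean value theorem it suffices to bound
\[
\int_I\sin\vartheta\,\cos ks\,\frac{d\eta}\eta
\]
uniformly over intervals $I\subset[0,r/2]$. Let $\gamma=N/|y_3|$. The range $\eta\le1/\gamma$ contributes $O(1)$, because $|\sin\vartheta|\le\gamma\eta$. So does the range $\frac14\gamma\le k\eta/r\le4\gamma$, which has bounded logarithmic measure. We have $\frac45\gamma\le\vartheta'\le\gamma$ and $k\eta/r\le|ks'|\le2k\eta/r$. On the remaining intervals, of which there are at most two, the phases $\Phi=\vartheta\pm ks$ therefore satisfy
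\[
|\Phi'|\gtrsim\gamma+k\eta/r,\qquad|\Phi''|\les(\gamma+k\eta/r)/\eta .
\]
One integration by parts bounds their contribution by $C+C\int_{1/\gamma}^\infty(\gamma\eta^2)^{-1}d\eta\les1$. This proves~\eqref{eq:Gbound}.
\end{proof}

For $E\ge\mu$, let $\kappa(E)=\sqrt{\mu+E}$ if $n_->0$, and let $\kappa(E)=1$ otherwise.

\begin{corollary} \label{cor:exp}
Let $E\ge\mu$ and let $\psi\in D(H)$ be rapidly decreasing. If $\phi=(H-E)\psi$ is $O(e^{-\eps|x|})$ for every $\eps<\kappa(E)$, then the same is true of $\psi$.
\end{corollary}

\begin{proof}
Let $0<\eps<\kappa(E)$ and $w=(1+\eps|x|/N)^N$. Then
\[
\|w\psi\|_\infty\le C\|w(\phi-V\psi)\|_\K
\]
with $C$ independent of $N$. This follows from Lemma~\ref{lem:Carleman} for $\psi^+$, and from $w(x)\le e^{\eps|x-y|}w(y)$ for $\psi^-$. The part of $V$ outside a large fixed ball can be absorbed on the left. What remains is bounded uniformly in $N$, since $w\le e^{\eps|x|}$. Now let $N\to\infty$.
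\end{proof}

\begin{lemma} \label{lem:Faddeev}
Let $\varrho>0$, $\omega\in S^2$ and $\re\tau>0$. Let $g_{\tau,\omega}$ be the inverse Fourier transform of $1/p$, where $p(\xi)=|\xi|^2+2i\tau\,\xi\cdot\omega-\varrho^2$. For $x\ne0$, $g_{\tau,\omega}(x)$ is continuous in $x$ and analytic in $\tau$. It satisfies $|g_{\tau,\omega}(x)|\les|x|^{-1}$, uniformly in $\omega$ and locally uniformly in $\tau$.
\end{lemma}

\begin{proof}
The zero set of $p$ is the circle $\xi\cdot\omega=0$, $|\xi|=\varrho$, which does not depend on $\tau$. On bounded sets $|p|$ is comparable to the distance from this circle. Decompose $1/p$ smoothly into pieces on which the distance is comparable to a dyadic number $s$. For $s\le1$ the derivatives of order $j$ are $O(s^{-1-j})$ on a set of volume $O(s^2)$. For $s\ge1$ they are $O(s^{-2-j})$ on a set of volume $O(s^3)$. In both cases the piece has an inverse Fourier transform that is analytic in $\tau$ and $O(s(1+s|x|)^{-2})$. The sum over $s$ is $O(|x|^{-1})$.
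\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Fix $E\ge\mu$, and put
\[
\eps=\kappa(E)/3,\qquad\varrho^2=E-\mu+\eps^2,\qquad z(\tau)=\mu+\varrho^2-\tau^2 .
\]
Then $z(\eps)=E$ and $z'(\eps)\ne0$. Let $\tau$ range over a disc about $\eps$ of radius less than $\eps/2$. If $n_->0$, take it so small that $\re\sqrt{\mu+z(\tau)}>2\eps$. We claim that there is an integer $M$ such that, for $\tau\ne\eps$ close to $\eps$,
\begin{equation} \label{eq:lower}
\|Ae^{\tau|x|}\psi\|_2\les|\tau-\eps|^{-M}\,\big\|e^{2\eps|x|}(H-z(\tau))\psi\big\|_\infty
\end{equation}
for all $\psi\in D(H)$ with $\psi=O(e^{-2\eps|x|})$.

Define a block diagonal kernel $G_\tau(x,y)$ as follows. Its upper block is
\[
e^{\tau(\omega\cdot y-|y|)}g_{\tau,\omega}(x-y),\qquad\omega=x/|x| .
\]
Its lower block is $e^{\tau(|x|-|y|)}$ times the lower block of $R_0(z(\tau))(x,y)$. The kernel is analytic in $\tau$ and $O(|x-y|^{-1})$. Hence $T_\tau=AG_\tau B$ is an analytic family of compact operators on $L^2$.

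Let $\psi$ be as in~\eqref{eq:lower}, and suppose that $f=(H-z(\tau))\psi$ is $O(e^{-2\eps|x|})$, as we may. For fixed $\omega$, conjugating $-\Delta+\mu-z(\tau)$ by $e^{\tau\omega\cdot y}$ produces the operator with symbol $p$. Therefore $e^{\tau\omega\cdot y}\psi^+$ is the convolution of $g_{\tau,\omega}$ with $e^{\tau\omega\cdot y}(f-V\psi)^+$. Both sides are continuous, so we may evaluate at a point $x$ with $x/|x|=\omega$. Together with the usual formula in the lower block, this gives
\begin{equation} \label{eq:leftinverse}
e^{\tau|x|}\psi=G_\tau\big(e^{\tau|x|}f\big)-G_\tau Bh,\qquad h=Ae^{\tau|x|}\psi .
\end{equation}

For $\vp\in C_c^\infty$ consider the analytic family of bounded functionals on $L^2$ given by
\[
\ell_\tau^\vp(h)=\big\la e^{-\tau|x|}G_\tau Bh,\,(H_0-z(\tau))\vp\big\ra-\big\la e^{-\tau|x|}Bh,\,\vp\big\ra .
\]
Choose $\tau_1$ in the disc so that $z(\tau_1)$ is in the resolvent set of $H$. Suppose that $h_1\in\ker(I+T_{\tau_1})$ is annihilated by every $\ell_{\tau_1}^\vp$. Then $u=-e^{-\tau_1|x|}G_{\tau_1}Bh_1$ is in $L^2$ by~\eqref{eq:Schur}. It satisfies $Ae^{\tau_1|x|}u=h_1$, and $(H-z(\tau_1))u=0$ in distributions. So $u\in D(H)$, and hence $u=0$ and $h_1=0$.

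We can therefore choose $\vp_1,\dots,\vp_d$ so that the functionals $\ell_{\tau_1}^{\vp_i}$ form a basis for the dual of $\ker(I+T_{\tau_1})$. Let $e_1,\dots,e_d$ span a complement of the range of $I+T_{\tau_1}$. The operator
\[
\mathcal M_\tau=I+T_\tau+\sum_{i=1}^de_i\,\ell_\tau^{\vp_i}
\]
is then invertible at $\tau_1$. By the analytic Fredholm theorem, $\|\mathcal M_\tau^{-1}\|\les|\tau-\eps|^{-M}$ in a punctured neighborhood of $\eps$, for some $M$. For the function $h$ in~\eqref{eq:leftinverse} we have
\begin{align*}
(I+T_\tau)h&=AG_\tau(e^{\tau|x|}f),\\
\ell_\tau^\vp(h)&=\big\la e^{-\tau|x|}G_\tau(e^{\tau|x|}f),(H_0-z(\tau))\vp\big\ra-\la f,\vp\ra .
\end{align*}
Thus $\|\mathcal M_\tau h\|_2\les\|e^{2\eps|x|}f\|_\infty$, which proves~\eqref{eq:lower}.

An eigenfunction $\psi$ of $H$ cannot satisfy $A\psi=0$, since $H_0$ has no eigenvalues. If $E'\in\Sigma$ is close to $E$ and different from it, the eigenfunctions at $E'$ are $O(e^{-2\eps|x|})$ by Lemma~\ref{lem:rapid} and Corollary~\ref{cor:exp}. By~\eqref{eq:lower} there are none. Large eigenvalues are excluded by Proposition~\ref{prop:compact}, because $V\psi\in L^1$ would lie in the kernel of $I+VR_0^+(E')$. This proves the first assertion.

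Now let $X=X(E)$ and $\N=H-E$. By Proposition~\ref{prop:integral}, $\ker\N$ is contained in the kernel of $I+R_0^+(E)V$ on $L^\infty$. The operator $R_0^+(E)V$ is the transpose of a compact operator on $L^1$, so $\dim\ker\N<\infty$. Suppose that $\dim X=\infty$. Then the decreasing finite-dimensional spaces $\ker\N\cap\N^jX$ are all nonzero. Hence $X_\infty=\bigcap_j\N^jX$ contains an eigenfunction $\psi_1$. For $\psi\in X_\infty$, the sets $\N^{-1}\psi\cap\N^jX$ form a decreasing sequence of nonempty finite-dimensional affine spaces, so $\N$ maps $X_\infty$ onto itself. We obtain an infinite chain $\psi_j\in X_\infty$ with $\N\psi_j=\psi_{j-1}$.

Every element of $X_\infty$ is rapidly decreasing. This follows from Lemma~\ref{lem:rapid} if $E>\mu$, and from Lemma~\ref{lem:chain} with $a=0$ if $E=\mu$. By Corollary~\ref{cor:exp} and induction, each $\psi_j$ is $O(e^{-2\eps|x|})$. Apply~\eqref{eq:lower} to
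\[
\psi=\sum_{j=0}^{M}(z(\tau)-E)^j\psi_{j+1},\qquad(H-z(\tau))\psi=-(z(\tau)-E)^{M+1}\psi_{M+1},
\]
and let $\tau\to\eps$. The result is $A\psi_1=0$, a contradiction.
\end{proof}

\section{Duality of $X(E)$ and $X^T(E)$} \label{sec:duality}

The next proposition constructs $P_E$ for $E\in\Sigma$. It also identifies what the case $\phi\ne0$ of (B2) adds to the absence of resonances.

\begin{proposition} \label{prop:duality}
Suppose that $H$ and $H^T$ satisfy {\rm(B1)} and that neither has a resonance at $E\in\Sigma$. Then both satisfy {\rm(B2)} at $E$ if and only if the pairing between $X(E)$ and $X^T(E)$ is nondegenerate.
\end{proposition}

\begin{proof}
Write $X$ and $X^T$ for the two spaces. They are finite-dimensional subspaces of $\D$, on which $\N=H-E$ and $\N^T=H^T-E$ are nilpotent. Let $R_0$ denote either $R_0^+(E)$ or $R_0^-(E)$.

The kernel of $I+R_0V$ on $L^\infty$ is $\ker\N$, by Proposition~\ref{prop:integral}. If $F\in L^1$ and $F+V^TR_0F=0$, then $u=-R_0F$ solves $u+R_0V^Tu=0$. It is bounded by Proposition~\ref{prop:bootstrap}, so $u\in\ker\N^T$ and $F=V^Tu$. Thus $u\mapsto V^Tu$ identifies $\ker\N^T$ with the kernel of $I+V^TR_0$ on $L^1$. For $u\in\ker\N^T$ and $\phi\in X$ we have $\la R_0\phi,V^Tu\ra=-\la\phi,u\ra$. The Fredholm alternative now gives two facts: $\dim\ker\N=\dim\ker\N^T$, and~\eqref{eq:chain} has a bounded solution if and only if $\phi$ annihilates $\ker\N^T$.

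Assume (B2). Every $\phi\in X$ that annihilates $\ker\N^T$ then lies in $\N X$, whose codimension in $X$ is $\dim\ker\N=\dim\ker\N^T$. So the pairing maps $X$ onto the dual of $\ker\N^T$, and no nonzero element of $\ker\N^T$ annihilates $X$. The annihilator of $X$ in $X^T$ is invariant under the nilpotent map $\N^T$ and meets its kernel trivially, so it is zero. The same is true with $H$ and $H^T$ exchanged.

Conversely, let the pairing be nondegenerate, and let $\psi$ be a bounded solution of~\eqref{eq:chain}. Then $\phi$ annihilates $\ker\N^T$, so by linear algebra $\phi=\N\psi'$ with $\psi'\in X$. The difference $\psi-\psi'$ solves the homogeneous equation and therefore belongs to $L^2$.
\end{proof}

Under (ii) we may now choose dual bases $\psi_i$ of $X(E)$ and $\phi_i$ of $X^T(E)$, and set
\[
P_Ef=\sum_i\la f,\phi_i\ra\psi_i .
\]
This is zero if $E$ is not an eigenvalue. For $E\notin\Sigma$ the same formula gives the Riesz projection. The range and kernel of $P_E$ are invariant under $e^{-itH}$. Also $P_EP_{E'}=0$ for $E\ne E'$, because $X(E')$ annihilates $X^T(E)$.

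\begin{proof}[Proof of Corollary~\ref{cor:NLS}, given Theorem~\ref{thm:main}]
Here $H^T=\sigma_3H\sigma_3$, so $X^T(E)=\sigma_3X(E)$. By Proposition~\ref{prop:duality} it is enough to show that there are no resonances at $E=\mu+k^2$ with $k>0$. Let $\psi=R_0^+(E)F$ be bounded, with $F=-V\psi$. Then $F\in L^1$ by Proposition~\ref{prop:bootstrap}. Since $\sigma_3V$ is real and symmetric, $\la\sigma_3\bar F,R_0^+(E)F\ra$ is real. Its imaginary part is a positive multiple of $\int_{S^2}|\widehat{F^+}(k\omega)|^2d\omega$. So $\widehat{F^+}$ vanishes on the sphere, and the proof of Lemma~\ref{lem:rapid} shows that $\psi$ is rapidly decreasing. The other sign follows by conjugation.
\end{proof}

\begin{remark} \label{rem:compare}
In~\cite{Go10}, assumption (A1) says that the spaces $X_{j+1}=\{\psi\in L^3_{\rm weak}:H\psi\in X_j\}$, with $X_0=\{0\}$, are all contained in $L^1$. Let $\psi$ be a bounded solution of~\eqref{eq:chain} with $E=0$ and $\phi\in X_j\cap L^\infty$. Then $V\psi\in L^1$ by Proposition~\ref{prop:bootstrap}, so $\psi\in L^3_{\rm weak}$. Hence $\psi\in X_{j+1}\subset L^1$, and $\psi\in L^2$. By Lemma~\ref{lem:chain} and induction, $\ker H^j\subset X_j\cap\D$. This gives (B1), and (B2) at zero. The potentials of~\cite{Go10} produce no positive eigenvalues~\cite{IoJe03}, so at $E>0$ condition (B2) is just the absence of resonances.
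\end{remark}

\section{Inversion in the Wiener Algebra and Proof of Sufficiency} \label{sec:inverse}

Throughout this section we assume (ii). For a Banach space $Y$, let $\A(Y)$ consist of the functions $F(\lambda)=\int e^{i\lambda\rho}\check F(\rho)\,d\rho$ with $\check F\in L^1(\R;Y)$, normed by $\|\check F\|_{L^1}$. For a family of operators $T(\lambda)$, let $\|T\|_\W$ be the norm of the map $F(\lambda)\mapsto T(\lambda)F(\lambda)$ between such spaces. This norm is submultiplicative. If $T(\lambda)$ has the kernel $U(x)\int e^{i\lambda\rho}d\nu_{x-y}(\rho)$, then as a family of operators on $L^1$,
\begin{equation} \label{eq:Wnorm}
\|T\|_\W\le\sup_y\int|U(x)|\,\|\nu_{x-y}\|\,dx .
\end{equation}
In particular $\|V\Res\|_\W\les\|V\|_\K$. Fix $\chi\in C_c^\infty(-2,2)$ equal to one on $[-1,1]$.

\begin{lemma} \label{lem:high}
For large $L$, the family $(1-\chi(\lambda/2L))(I+V\Res(\lambda))^{-1}$ has finite $\W$ norm on $L^1$.
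\end{lemma}

\begin{proof}
Let $T=V\Res$ and $T_1=V_1\Res\1_{|y|<R}$. By~\eqref{eq:Wnorm}, $\|T-T_1\|_\W$ is as small as we please once $V_1$ and then $R$ are chosen. The operator $T_1$ maps $L^1$ to $L^2$ uniformly in $\lambda$, and its first two derivatives have bounded kernels of compact support. On $L^2$ it has norm $O(\la\lambda\ra^{-1})$ by~\eqref{eq:Agmon}. Hence $T_1^5$ and its first two derivatives have norm $O(\la\lambda\ra^{-2})$ on $L^1$. It follows that $(1-\chi(\lambda/L))T_1^5$ has an inverse Fourier transform that is integrable in operator norm, with integral $O(1/L)$. Therefore $\|(1-\chi(\lambda/L))T^5\|_\W\le\frac12$ for large $L$. On the support of $1-\chi(\lambda/2L)$,
\[
(I+T)^{-1}=\sum_{j=0}^4(-T)^j\sum_{m=0}^\infty\big(-(1-\chi(\lambda/L))T^5\big)^m ,
\]
and the series converges in the $\W$ norm.
\end{proof}

Now fix $\lambda_0\in\R$ and let $E=\mu+\lambda_0^2$. Instead of expanding the resolvent about its pole at $E$, we move the pole to $E+1$ by passing to $H+P_E$. Let
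\[
Y=L^1+X(E),\qquad T(\lambda)=(V+P_E)\Res(\lambda).
\]
The space $Y$ is the direct sum of $L^1$ and a finite-dimensional space, and we norm it accordingly. It equals $L^1$ unless $E=\mu$. By Lemma~\ref{lem:Riesz} there are finitely many bounded linear maps $F\mapsto F_\alpha$ from $Y$ to $L^1$ such that $F^+=\sum m_\alpha(D)F_\alpha$, and $F\mapsto F^-$ is also bounded from $Y$ to $L^1$. Put $U=|V|+\la x\ra^{-3}\in\K_0$. Since $X^T(E)\subset\D$, the map $g\mapsto(V+P_E)(g/U)$ is bounded from $L^1$ to $Y$. Thus $T(\lambda)$ is a finite sum of operators with kernels $U(x)K(\lambda,x-y)$, where $K$ is as in Proposition~\ref{prop:kernels}, composed on both sides with bounded maps that do not depend on $\lambda$. In particular $T(\lambda)$ is bounded on $Y$, and it is norm continuous for small $\im\lambda\ge0$.

\begin{lemma} \label{lem:local}
The operator $I+T(\lambda_0)$ is invertible on $Y$. If $\eta\in C_c^\infty(\R)$ is supported close enough to $\lambda_0$, then $\eta(\lambda)(I+T(\lambda))^{-1}$ has finite $\W$ norm on $Y$.
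\end{lemma}

\begin{proof}
By Proposition~\ref{prop:compact}, $T(\lambda_0)$ is compact, so it suffices to prove injectivity. Let $F+T(\lambda_0)F=0$ and $\psi=\Res(\lambda_0)F$. Then $\psi\in L^1(|V|dx)$ by~\eqref{eq:majorant}, and $\psi$ solves~\eqref{eq:chain} with $\phi=-P_E\psi\in X(E)$. By Proposition~\ref{prop:bootstrap} it is bounded, so (B2) places it in $L^2$. Proposition~\ref{prop:integral} now gives $(H-E)\psi=-P_E\psi$. Hence $\psi\in X(E)$ and $(H-E)\psi=-\psi$. As $H-E$ is nilpotent on $X(E)$, we get $\psi=0$, and then $F=0$.

The function $\chi((\lambda-\lambda_0)/s)(e^{i\lambda\rho}-e^{i\lambda_0\rho})$ has norm $\les\min(1,s|\rho|)$ in $\A(\Compl)$. Set $T_s(\lambda)=\chi((\lambda-\lambda_0)/s)(T(\lambda)-T(\lambda_0))$. By Proposition~\ref{prop:kernels} and~\eqref{eq:Wnorm},
\[
\|T_s\|_\W\les\sup_y\int U(x)\min\Big(\frac1{|x-y|},\;s+\frac s{|x-y|}\Big)\,dx .
\]
This tends to zero with $s$, as one sees by approximating $U$ with bounded functions of compact support. Let $Z=(I+T(\lambda_0))^{-1}$. For $|\lambda-\lambda_0|\le s$ we have $(I+T)^{-1}=\sum_m(-ZT_s)^mZ$, and for small $s$ the series converges in the $\W$ norm.
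\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:goal}]
Keep the notation above, and let $z=\mu+\lambda^2$ with $\lambda$ near $\lambda_0$ and $\im\lambda>0$. Then $I+T(\lambda)$ is invertible. If $H\psi=z\psi$, then $P_E\psi=0$, so $V\psi\in L^1$ lies in the kernel of $I+T(\lambda)$. Hence $\psi=0$. Thus the eigenvalues outside $\Sigma$ do not accumulate at any point of $\Sigma$. They form a bounded set by Proposition~\ref{prop:compact}, so there are finitely many of them. Together with Theorem~\ref{thm:finite} and Section~\ref{sec:duality}, this proves the first assertion. Since $Q$ removes each Riesz projection, $S$ is analytic off $\Sigma$.

Let $F(\lambda)=(I+T(\lambda))^{-1}f$. The function $u=R_0(z)F(\lambda)$ belongs to $L^2$ and to $L^1(|V|dx)$, and it solves $u+R_0(z)Vu=R_0(z)(f-P_Eu)$. By Proposition~\ref{prop:bootstrap}, $Au\in L^2$. Hence $u\in D(H)$ and $u=(H+P_E-z)^{-1}f$. Construct $F'(\lambda)\in Y'=L^1+X^T(E)$ in the same way from $H^T$ and $g$. Since $R_V(z)^2Q=(H+P_E-z)^{-2}Q$, we obtain
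\begin{equation} \label{eq:S}
2\lambda S(z)=\mathcal B_\lambda\big(F(\lambda),F'(\lambda)\big)-2\lambda\big\la(H+P_E-z)^{-2}P_{pp}(H)f,g\big\ra,
\end{equation}
where $\mathcal B_\lambda(F,F')=2\lambda\la R_0(z)F,R_0(z)F'\ra$. Plancherel's theorem and the identity $m_\alpha m_{\alpha'}=m_{\alpha+\alpha'}$ give
\[
\mathcal B_\lambda(F,F')=\sum_{\alpha,\alpha'}\big\la\partial_\lambda K_{\alpha+\alpha'}*F_\alpha,\,F'_{\alpha'}\big\ra+\big\la\partial_\lambda K_-*F^-,\,F'^-\big\ra .
\]
By Proposition~\ref{prop:kernels}, $\mathcal B_\lambda$ is bounded on $Y\times Y'$ and extends continuously to real $\lambda$.

The last pairing in~\eqref{eq:S} is a finite sum of terms $(c-z)^{-j}\la f,\phi\ra\la\psi,g\ra$. In each of them $j\ge2$, $c\ne E$, and $\phi,\psi$ are bounded functions. For large $|z|$ the same argument applies with $P_E$ replaced by $0$ and $Y=Y'=L^1$. In that region $(I+VR_0(z))^{-1}$ is bounded by Proposition~\ref{prop:compact}, and the kernel of $R_0(z)^2$ is $O(|z|^{-1/2})$. This proves the assertions about the size and the boundary values of $S$.

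The part of the integral~\eqref{eq:goal} over $[\mu,\infty)$ equals
\[
e^{-it\mu}\int_\R e^{-it\lambda^2}\,q(\lambda)^3\,2\lambda S(\mu+\lambda^2)\,d\lambda,\qquad q(\lambda)=e^{-\delta(\mu+\lambda^2)^2/3},
\]
where $S$ takes its upper or lower boundary value according to the sign of $\lambda$. The function $q$ is a constant of size at most one times a product of dilates of $e^{-\lambda^2}$ and $e^{-\lambda^4}$. It is therefore bounded in both $\A(\Compl)$ and $BV$, uniformly in $\delta$.

By compactness there is a finite smooth partition of unity on $\R$ with the following property. Each member $\eta$ is supported where a cutoff $\tilde\eta$ equals one, and $\tilde\eta$ is admissible in Lemma~\ref{lem:high} or Lemma~\ref{lem:local} for both $H$ and $H^T$. We may also arrange that $\mu+\lambda^2$ avoids the corresponding poles $c$ on the support of $\eta$. The second term of~\eqref{eq:S} then contributes $O(|t|^{-1/2}\|f\|_1\|g\|_1)$ by~\eqref{eq:vdC}.

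For the first term, put $\Psi=q\tilde\eta F$ and $\Psi'=q\tilde\eta F'$. The two lemmas give $\|\Psi\|_{\A(Y)}\les\|f\|_1$ and $\|\Psi'\|_{\A(Y')}\les\|g\|_1$. The contribution of this term is
\[
\iint\Big[\int_\R e^{-it\lambda^2+i\lambda(\rho+\rho')}\,\eta(\lambda)q(\lambda)\,\mathcal B_\lambda\big(\check\Psi(\rho),\check\Psi'(\rho')\big)\,d\lambda\Big]d\rho\,d\rho' .
\]
By part (3) of Proposition~\ref{prop:kernels}, the inner integral is $\les|t|^{-1/2}\|\check\Psi(\rho)\|_Y\|\check\Psi'(\rho')\|_{Y'}$. Integration in $\rho$ and $\rho'$ proves~\eqref{eq:goal}.
\end{proof}

\section{Proof of Necessity} \label{sec:necessity}

Assume (i), and let $Q=I-P$. By duality, $H^T$ satisfies (i) with the projection $P^T$, so everything proved below also applies to $H^T$. The range of $P$ is finite-dimensional and invariant under the group, so it is spanned by generalized eigenfunctions.

For $f,g\in L^1\cap L^2$, the bound~\eqref{eq:dispersive} shows that the integral obtained from~\eqref{eq:Laplace} for $\la R_V(z)^2Qf,g\ra$ converges whenever $\im z\ne0$. Therefore $R_V(z)Q$ has no poles off the real axis, and
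\[
\|R_V(z)^2Qf\|_\infty\les|\im z|^{-1/2}\|f\|_1 .
\]
Fix $E\in\R$, a sign, and $f\in C_c^\infty$. Let $u_\eps=R_V(E\pm i\eps)Qf\in D(H)$. Integrating the last bound in $\eps$ shows that $u_\eps$ converges uniformly to a bounded continuous function $u_0$, and that
\begin{equation} \label{eq:Holder}
\|u_\eps-u_0\|_\infty\les\eps^{1/2},\qquad(H-E)u_0=Qf .
\end{equation}

\begin{lemma} \label{lem:rangeP}
The range of $P$ is contained in $\D$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rapid} it is enough to consider $\psi\in\ran P\cap X(\mu)$. Since $C_c^\infty$ is dense and $P$ has finite rank, $\psi=Pf$ for some $f\in C_c^\infty$. Take $E=\mu$ and the upper sign in~\eqref{eq:Holder}. Then $(H-\mu)(-u_0)=\psi-f$, so $-u_0$ extends the Jordan chain of $\psi$ by one step, up to a compactly supported error. Moreover
\[
i\eps u_0=(H-\mu-i\eps)(u_\eps-u_0).
\]
Convolve the upper block of this identity with $\zeta_\rho$, where $\rho=\eps^{-1/2}$. Since $\|\Delta\zeta_\rho\|_1$ and $\zeta_\rho*|V|$ are $O(\rho^{-2})$, we find that
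\[
|\zeta_\rho*u_0^+|\les\|u_\eps-u_0\|_\infty\les\rho^{-1}.
\]
Lemma~\ref{lem:chain} applies with $a=1$ and $\psi_J=-u_0$. It gives $\psi=\psi_{J-1}=O(\la x\ra^{-3})$.
\end{proof}

\begin{lemma} \label{lem:closed}
Let $E\in\Sigma$ and $\phi\in\ran P\cap X(E)$. Every bounded solution $\psi$ of~\eqref{eq:chain} belongs to $\ran P$.
\end{lemma}

\begin{proof}
We take $E\ge\mu$ and the upper sign; the other cases are the same. By Lemma~\ref{lem:rangeP}, $\phi\in\D$, and $\phi\in L^1$ if $E>\mu$. So~\eqref{eq:majorant} applies to $\phi$, and Proposition~\ref{prop:bootstrap} gives $\psi\in L^1(|V|dx)$. Hence~\eqref{eq:majorant} also applies to $F=\phi-V\psi$, for which $\psi=R_0^+(E)F$.

Let $g\in C_c^\infty$, $z=E+i\eps$ and $v_\eps=R_V(z)^TQ^Tg$. By~\eqref{eq:Holder} for $H^T$, the functions $v_\eps$ converge uniformly to a limit $v_0$. They satisfy $v_\eps=R_0(z)(Q^Tg-V^Tv_\eps)$. Also $\la\phi,v_\eps\ra=0$, because $Q\phi=0$. Pairing with $F$ gives
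\[
-\la V\psi,v_\eps\ra=\la F,v_\eps\ra=\big\la R_0(z)F,\;Q^Tg-V^Tv_\eps\big\ra .
\]
By Lemma~\ref{lem:rangeP} for $H^T$, the second entry on the right is bounded by a fixed multiple of $\la x\ra^{-3}+|V|\in\K_0$. The first entry converges almost everywhere to $\psi$ and obeys~\eqref{eq:majorant}. Dominated convergence yields
\[
-\la V\psi,v_0\ra=\la\psi,Q^Tg\ra-\la V\psi,v_0\ra ,
\]
so $\la\psi,Q^Tg\ra=0$. Write $P=\sum_i\la\,\cdot\,,\phi_i\ra\psi_i$ with $\phi_i\in\ran P^T$. Since $g$ is arbitrary, $\psi=\sum_i\la\psi,\phi_i\ra\psi_i$, which lies in $\ran P$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem~\ref{thm:main}]
Let $E\in\Sigma$, and suppose that $\ker(H-E)^j\subset\ran P$, as is true for $j=0$. Any $\psi\in\ker(H-E)^{j+1}$ solves~\eqref{eq:chain} with $\phi=(H-E)\psi\in\ran P$, by Lemma~\ref{lem:rangeP} and Proposition~\ref{prop:integral}. So $\psi\in\ran P$ by Lemma~\ref{lem:closed}. By induction $X(E)\subset\ran P$. Now Lemma~\ref{lem:rangeP} gives (B1), and Lemma~\ref{lem:closed} gives (B2). The same holds for $H^T$, which proves (ii).

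Finally, let $E\notin\Sigma$ and $\psi\in X(E)$. Then $\psi\in L^1$, and $e^{-itH}Q\psi$ is $e^{-itE}$ times a polynomial in $t$. It can decay in both time directions only if $Q\psi=0$. Thus $\ran P$ is the sum of all the spaces $X(E)$, and likewise $\ran P^T$ is the sum of all the spaces $X^T(E)$. Therefore $P=P_{pp}(H)$.
\end{proof}

\end{document}
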